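\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[A short proof of the arithmetic product theorem]{A short proof of the arithmetic product theorem for self-similar sets of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\subset\R$ be a non-singleton self-similar set of uniqueness and let $F\subset\R$ be compact. Fu, Wang and Zhu recently proved that $F\cdot E$ is an $M_0$-set exactly when $F$ is uncountable. Their proof rests on two theorems of Varj\'u and Yu and on a theorem of Pisot. We give a short, self-contained proof that uses no algebraic number theory. The Fourier transform of a measure on $F\cdot E$ is bounded by averages of finite cosine products, and these averages tend to zero uniformly by Dini's theorem. The same argument applies to a class of homogeneous Moran sets which contains all those with bounded integer bases.
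\end{abstract}

\subjclass[2020]{Primary 42A63; Secondary 28A80, 42A38}

\maketitle

\section{Introduction}

Let $E\subset\R$. One calls $E$ a \emph{set of uniqueness}, or \emph{$U$-set}, when the zero series is the only trigonometric series $\sum_{n\in\Z}c_ne^{2\pi inx}$ whose symmetric partial sums tend to $0$ at every $x\notin E+\Z$. Otherwise $E$ is a \emph{set of multiplicity}. A Borel probability measure $\mu$ on $\R$ is a \emph{Rajchman measure} when
\[
\widehat\mu(u)=\int e^{-2\pi iux}\,d\mu(x)\longrightarrow0\qquad(|u|\to\infty),
\]
and a set carrying such a measure is an \emph{$M_0$-set}. These notions grew out of the work of Riemann and Cantor; accounts of the theory are in \cite{KL,Lyons,Salem,Zygmund}.

Our subject is the \emph{arithmetic product} $F\cdot E=\{sx:s\in F,\ x\in E\}$. It can be an $M_0$-set even when neither factor is. For instance, the product of the middle-third Cantor set with itself has positive Lebesgue measure \cite{ART}. By a theorem of Orponen, de Saxc\'e and Shmerkin \cite{OSS}, the product of two compact sets is an $M_0$-set whenever their Hausdorff dimensions add up to more than $1$. Fu, Wang and Zhu \cite{FWZ} showed that no dimension hypothesis is needed if one factor belongs to either of the two families recalled next. The purpose of this paper is to give a simpler proof of that fact.

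\subsection{Self-similar sets}
Consider finitely many contractions
\begin{equation}\label{eq:ifs}
f_i(x)=r_ix+b_i,\qquad 0<r_i<1,\quad b_i\in\R.
\end{equation}
Their \emph{self-similar set} is the unique nonempty compact set with $E=\bigcup_if_i(E)$; see \cite{Hut}. Whether $E$ is a $U$-set is an arithmetic matter. Salem and Zygmund settled it for central Cantor sets in terms of Pisot numbers (see \cite[Chapter VI]{Salem}). After the work of Li and Sahlsten \cite{LS} and Br\'emont \cite{Bremont}, the full classification was obtained by Varj\'u and Yu \cite[Theorem 1.4]{VY}.

\subsection{Homogeneous Moran sets}
Given integers $m_n\ge2$ and digit sets $D_n\subset\{0,\dots,m_n-1\}$ with at least two elements, put $Q_n=m_1\cdots m_n$. The compact set
\begin{equation}\label{eq:moran}
K=\Bigl\{\sum_{n\ge1}\frac{d_n}{Q_n}:d_n\in D_n\Bigr\}
\end{equation}
is an \emph{integer-based homogeneous Moran set}. Recent results on the uniqueness of such sets can be found in \cite{FWZ,LX}.

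\subsection{Main results}
The theorem to be proved is the following.

\begin{theorem}[Fu, Wang and Zhu {\cite[Theorem 1.4]{FWZ}}]\label{thm:main}
If $E\subset\R$ is a self-similar $U$-set with more than one point, then for every compact $F\subset\R$,
\[
F\cdot E\text{ is an $M_0$-set}\quad\Longleftrightarrow\quad F\text{ is uncountable}.
\]
\end{theorem}

The case of the middle-third Cantor set is due to Kaufman \cite{Kaufman}, whose paper we know only through the account in \cite{FWZ}. The proof in \cite{FWZ} follows his approach. It establishes, for a self-similar measure $\mu$, the two-scale estimate
\begin{equation}\label{eq:two-scale}
\widehat\mu(u)\,\widehat\mu(\tau u)\to0\quad(|u|\to\infty)\qquad\text{for all but countably many }\tau,
\end{equation}
and then applies a second moment argument on $F\times F$. To reach \eqref{eq:two-scale}, it puts the maps in Pisot form by the classification of Varj\'u and Yu, applies their Fourier estimate \cite[Theorem 1.5]{VY} to an enlarged system, and uses Pisot's theorem on the series $\sum_n\|v\lambda^n\|^2$. For countable $F$ it quotes theorems of Marcinkiewicz--Zygmund and Bari. The proof below needs neither \eqref{eq:two-scale} nor any of these theorems.

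\medskip
\noindent\textbf{Outline of the proof of Theorem \ref{thm:main}.}
The theorem asks for only one Rajchman measure, so we may work inside a convenient subset of $E$. Composing two of the maps in both orders places a Bernoulli convolution on $E$, and its Fourier transform is, in modulus, a product of cosines. After averaging over dilations $s\in F$, the transform at a frequency proportional to $t\lambda^N$, with $1\le t\le\lambda$, is at most
\[
G_N(t)=\int\prod_{k=0}^N|\cos(\pi st\lambda^k)|\,d\sigma(s),
\]
where $\sigma$ is a non-atomic measure on $F$. For fixed $t$, the infinite product vanishes for all but countably many $s$, so $G_N(t)\to0$. Since $G_N$ decreases with $N$, the convergence is automatically uniform in $t$. This last observation is what replaces \eqref{eq:two-scale}.

The separate ingredients are old. The measure on $F\cdot E$ is a multiplicative convolution, as in \cite{Kaufman,FWZ}. Swapping the order of maps to equalize contraction ratios is a standard device; compare \cite{PS} and the proof of \cite[Proposition 3.4]{FWZ}. Writing the frequency as $t\lambda^N$ and keeping $N+1$ factors goes back to Salem's treatment of Bernoulli convolutions \cite[Chapter IV]{Salem}. The countability statement is due to Pisot for geometric sequences (see \cite[Chapter I]{Salem}) and to Eggleston \cite{Egg} for integer sequences with bounded ratios.

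\medskip
With little extra work the argument also handles Moran sets.

\begin{theorem}\label{thm:moran}
Let $K$ be as in \eqref{eq:moran}. Suppose that, for some $c\in(0,1]$, each $D_n$ contains an arithmetic progression with at least $\max\{2,cm_n\}$ distinct terms. Then $F\cdot K$ is an $M_0$-set for every uncountable compact $F\subset\R$. If $K$ is a $U$-set, then $F\cdot K$ is not an $M_0$-set for any countable compact $F$.
\end{theorem}

When $m_n\le M$ for all $n$, the hypothesis holds with $c=2/M$, and we recover \cite[Theorem 1.6]{FWZ}. When $D_n=\{0,\dots,N_n-1\}$ and $\inf_nN_n/m_n>0$, we recover the implication (i)$\Rightarrow$(ii) of \cite[Theorem 1.8]{FWZ}. The results of \cite{FWZ} on dimensions and on $H$-sets are not treated here.

Section \ref{sec:prelim} contains two classical lemmas, with proofs. Theorem \ref{thm:main} is proved in Section \ref{sec:ss}, and Theorem \ref{thm:moran} in Section \ref{sec:moran}.

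\subsection{Notation}
We write $\|x\|$ for the distance from $x$ to $\Z$. Finite sets count as countable. The symbols $\varepsilon_n$ always denote elements of $\{0,1\}$.

\section{Preliminaries}\label{sec:prelim}

We use two textbook facts. First, every uncountable compact subset of $\R$ carries a non-atomic Borel probability measure \cite[p.~53, Theorem 8.1]{Par}. Second, by Dini's theorem, continuous functions on a compact space that decrease pointwise to $0$ converge uniformly.

\subsection{Products of cosines}

\begin{lemma}[Pisot, Eggleston]\label{lem:cos}
Let $C>1$, and let $t_k>0$ satisfy $t_k\to\infty$ and $t_{k+1}\le Ct_k$ for all $k\ge0$. Then $\prod_{k\ge0}|\cos(\pi st_k)|=0$ for all but countably many $s\in\R$.
\end{lemma}

\begin{proof}
If the product is not zero, then $\|st_k\|\to0$, so $s$ lies in one of the sets
\[
A_m=\Bigl\{s\in\R:\|st_k\|\le\frac1{4C}\text{ for all }k\ge m\Bigr\}.
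\]
It suffices to show that distinct points $s,s'\in A_m$ are at distance $d>1/(2t_m)$, for then $A_m$ is countable. If this fails, there is a last $k\ge m$ with $dt_k\le1/2$. As $dt_{k+1}>1/2$, we get the contradiction
\[
\frac1{2C}<dt_k=\|dt_k\|\le\|st_k\|+\|s't_k\|\le\frac1{2C}.\qedhere
\]
\end{proof}

\subsection{Countable factors}
The next lemma gives the easy half of both theorems. Its proof consists of two classical steps: the restriction property of Rajchman and Milicer-Gru\.zewska (see \cite[Section 2]{Lyons} and \cite[Lemma 2.1]{IKMRY}), and Riemann's localization principle for measures.

\begin{lemma}\label{lem:countable}
If $E$ is a compact $U$-set and $F$ is a countable compact set, then $F\cdot E$ is not an $M_0$-set.
\end{lemma}

\begin{proof}
For a compactly supported Rajchman measure $\nu$ and $\varphi\in L^1(\nu)$,
\begin{equation}\label{eq:band}
\widehat{\varphi\nu}(u)\to0\qquad(|u|\to\infty).
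\end{equation}
Indeed, this is clear for $\varphi(y)=e^{2\pi i\xi y}$ with $\xi\in\R$, and these functions span a dense subspace of $L^1(\nu)$ by the Stone--Weierstrass theorem.

Suppose that $F\cdot E$ carries a Rajchman measure $\nu$, and pick $a\in F$ with $\nu(aE)>0$. By \eqref{eq:band}, the normalized restriction of $\nu$ to $aE$ is Rajchman. It is therefore not a point mass, so $a\ne0$, and dilating it by $1/a$ gives a Rajchman measure $\eta$ on $E$. For $x\notin E+\Z$, the function $\varphi(y)=(e^{2\pi i(x-y)}-1)^{-1}$ is continuous on $E$. Summing a geometric series and applying \eqref{eq:band} to $\eta$, we obtain
\[
\sum_{|n|\le N}\widehat\eta(n)e^{2\pi inx}
=e^{2\pi i(N+1)x}\,\widehat{\varphi\eta}(N+1)-e^{-2\pi iNx}\,\widehat{\varphi\eta}(-N)\longrightarrow0.
\]
Since $\widehat\eta(0)=1$, this contradicts the assumption that $E$ is a $U$-set.
\end{proof}

\section{On self-similar sets}\label{sec:ss}

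\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Lemma \ref{lem:countable}, we assume that $F$ is uncountable and construct a Rajchman measure on $F\cdot E$.

\smallskip
\emph{Step 1: a Bernoulli convolution on $E$.}
As $E$ is not a singleton, two of the maps \eqref{eq:ifs}, say $f$ and $g$, have different fixed points. They do not commute, for otherwise $g$ would preserve the unique fixed point of $f$. Hence $h_0=f\circ g$ and $h_1=g\circ f$ are different affine maps with the same ratio $r\in(0,1)$. So $h_1=h_0+b$ for some $b\ne0$. Both maps send $E$ into itself, the fixed point $x_0$ of $h_0$ lies in $E$, and
\[
h_{\varepsilon_0}\circ\cdots\circ h_{\varepsilon_N}(x_0)=x_0+b\sum_{n=0}^N\varepsilon_nr^n.
\]
Since $E$ is closed, it contains every point $x_0+b\sum_{n\ge0}\varepsilon_nr^n$. Let $\mu$ be the law of this point when the $\varepsilon_n$ are independent fair bits. Then $\mu$ is carried by $E$, and
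\begin{equation}\label{eq:product}
|\widehat\mu(u)|=\prod_{n\ge0}|\cos(\pi br^nu)|.
\end{equation}

\emph{Step 2: averaging over $F$.}
Take a non-atomic probability measure $\sigma$ on $F$, and let $\nu$ be the image of $\sigma\times\mu$ under $(s,x)\mapsto sx$. Then $\nu$ is carried by $F\cdot E$, and $\widehat\nu(u)=\int\widehat\mu(su)\,d\sigma(s)$. Put $\lambda=1/r$. For $|bu|\ge1$, write $|bu|=t\lambda^N$ with $t\in[1,\lambda)$ and $N\ge0$ an integer. Keeping only the factors $n=0,\dots,N$ in \eqref{eq:product}, and setting $k=N-n$, we find
\[
|\widehat\nu(u)|\le G_N(t):=\int\prod_{k=0}^N|\cos(\pi st\lambda^k)|\,d\sigma(s).
\]
The functions $G_N$ are continuous on $[1,\lambda]$ and decrease with $N$. For fixed $t$, Lemma \ref{lem:cos} with $t_k=t\lambda^k$ shows that the integrand tends to $0$ outside a countable set. That set is $\sigma$-null, so $G_N(t)\to0$ by dominated convergence. By Dini's theorem, $G_N\to0$ uniformly on $[1,\lambda]$. Since $N\to\infty$ as $|u|\to\infty$, the measure $\nu$ is Rajchman.
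\end{proof}

\begin{remark}
Steps 1 and 2 do not use the uniqueness of $E$, so they apply to every non-singleton self-similar set. This extension was noted for commensurable ratios in \cite[Remark 3.7]{FWZ}, and for the other ratios it follows from \cite{LS}; here there is no need to separate the two cases. Negative ratios $r_i$ may also be allowed: take $\lambda=1/|r|$ and use that the cosine is even.
\end{remark}

\section{On integer-based homogeneous Moran sets}\label{sec:moran}

To prove Theorem \ref{thm:moran}, we repeat Step 2 with a larger compact space in place of $[1,\lambda]$. Nothing in this section is needed for Theorem \ref{thm:main}.

\begin{proposition}\label{prop:subsums}
Let $B>1$, and let $(a_n)_{n\ge0}$ be a summable sequence of positive numbers with $a_n\le Ba_{n+1}$ for all $n$. Suppose that, for some $x_0$, a compact set $E$ contains all the points $x_0+\sum_n\varepsilon_na_n$. Then $F\cdot E$ is an $M_0$-set for every uncountable compact $F\subset\R$.
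\end{proposition}

\begin{proof}
Let $\mu$ be the law of $x_0+\sum_n\varepsilon_na_n$ for independent fair bits $\varepsilon_n$, so that $|\widehat\mu(u)|=\prod_n|\cos(\pi a_nu)|$. Define $\sigma$ and $\nu$ as in Step 2. For $t=(t_k)$ in the compact space $T=\prod_{k\ge0}[B^k,B^{k+1}]$, put
\[
G_N(t)=\int\prod_{k=0}^N|\cos(\pi st_k)|\,d\sigma(s).
\]
These functions are continuous and decrease with $N$. They tend to $0$ pointwise by Lemma \ref{lem:cos} with $C=B^2$, and hence uniformly by Dini's theorem.

Now let $|u|a_0\ge B^N$. For $0\le k\le N$, let $n_k$ be the last index $n$ with $|u|a_n\ge B^k$. Then
\[
B^k\le|u|a_{n_k}\le B|u|a_{n_k+1}<B^{k+1}.
\]
Thus $n_0,\dots,n_N$ are distinct, and the numbers $|u|a_{n_k}$ are the first $N+1$ coordinates of a point of $T$. Keeping only the corresponding factors of $|\widehat\mu(su)|$ gives $|\widehat\nu(u)|\le\max_TG_N$. Hence $\nu$ is Rajchman.
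\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moran}]
The second assertion is a case of Lemma \ref{lem:countable}. For the first, let $\{e_n+jg_n:0\le j<L_n\}\subset D_n$, where $g_n\ge1$ and $L_n\ge\max\{2,cm_n\}$. Choose the integer $\ell_n\ge0$ with $2^{\ell_n+1}\le L_n<2^{\ell_n+2}$. Then
\[
g_n\le\frac{m_n-1}{L_n-1}\le\frac2c
\qquad\text{and}\qquad
\frac{m_n}{2^{\ell_n}}\le\frac4c.
\]
Every number $e_n+g_n\sum_{i=0}^{\ell_n}\varepsilon_i2^i$ belongs to $D_n$. Therefore $K$ contains the translate by $x_0=\sum_ne_n/Q_n$ of the set of all subsums of the summable family
\[
2^ig_n/Q_n\qquad(n\ge1,\ 0\le i\le\ell_n).
\]
List this family by increasing $n$ and, for each $n$, by decreasing $i$. Within a block, each term is twice the next. Between consecutive blocks the ratio is
\[
\frac{g_n/Q_n}{2^{\ell_{n+1}}g_{n+1}/Q_{n+1}}\le g_n\,\frac{m_{n+1}}{2^{\ell_{n+1}}}\le\frac8{c^2}.
\]
Proposition \ref{prop:subsums} now applies with $B=8/c^2$.
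\end{proof}

\begin{thebibliography}{99}

\bibitem{ART} J. S. Athreya, B. Reznick and J. T. Tyson, \emph{Cantor set arithmetic}, Amer. Math. Monthly \textbf{126} (2019), 4--17.

\bibitem{Bremont} J. Br\'emont, \emph{Self-similar measures and the Rajchman property}, Ann. H. Lebesgue \textbf{4} (2021), 973--1004.

\bibitem{Egg} H. G. Eggleston, \emph{Sets of fractional dimensions which occur in some problems of number theory}, Proc. London Math. Soc. (2) \textbf{54} (1952), 42--93.

\bibitem{FWZ} Y.-S. Fu, X.-G. Wang and M. Zhu, \emph{Arithmetic product theorems on self-similar sets of uniqueness and homogeneous Moran sets}, arXiv:2611.04956 (2026).

\bibitem{Hut} J. E. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. \textbf{30} (1981), 713--747.

\bibitem{IKMRY} A. Iosevich, N. Kulkarni, N. Mora Cu\'ellar, I. Rojas Aravena and A. Yavicoli, \emph{The Erd\H{o}s similarity conjecture and Rajchman measures}, arXiv:2609.04456 (2026).

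\bibitem{Kaufman} R. Kaufman, paper of 1993, as cited in \cite[Sections 1.3 and 2.1]{FWZ}.

\bibitem{KL} A. S. Kechris and A. Louveau, \emph{Descriptive Set Theory and the Structure of Sets of Uniqueness}, London Math. Soc. Lecture Note Ser. 128, Cambridge Univ. Press, 1987.

\bibitem{LX} C.-K. Lai and Y.-H. Xie, \emph{On constructions of full-dimensional absolutely normal sets of uniqueness}, arXiv:2601.03402 (2026).

\bibitem{LS} J. Li and T. Sahlsten, \emph{Trigonometric series and self-similar sets}, J. Eur. Math. Soc. \textbf{24} (2022), 341--368.

\bibitem{Lyons} R. Lyons, \emph{Seventy years of Rajchman measures}, J. Fourier Anal. Appl., Kahane Special Issue (1995), 363--377.

\bibitem{OSS} T. Orponen, N. de Saxc\'e and P. Shmerkin, \emph{On the Fourier decay of multiplicative convolutions}, arXiv:2309.03068 (2023).

\bibitem{Par} K. R. Parthasarathy, \emph{Probability Measures on Metric Spaces}, Academic Press, 1967.

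\bibitem{PS} Y. Peres and P. Shmerkin, \emph{Resonance between Cantor sets}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 201--221.

\bibitem{Salem} R. Salem, \emph{Algebraic Numbers and Fourier Analysis}, D. C. Heath, 1963.

\bibitem{VY} P. P. Varj\'u and H. Yu, \emph{Fourier decay of self-similar measures and self-similar sets of uniqueness}, Anal. PDE \textbf{15} (2022), 843--858.

\bibitem{Zygmund} A. Zygmund, \emph{Trigonometric Series}, 2nd ed., Cambridge Univ. Press, 1959.

\end{thebibliography}

\end{document}
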